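\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dS}{\,{\rm d}S}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title[Plane self-propelled motion]{Steady Self-Propelled Motion of a Rigid Body in a Plane Viscous Fluid at Arbitrary Reynolds Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a rigid body that propels itself through a Navier--Stokes fluid filling the rest of the plane. Its translational and angular velocities are unknown, and the fluid must be at rest at infinity. We prove that a steady motion exists for every shape, every Reynolds number and every tangential thrust, under Navier-slip or no-slip conditions. No symmetry or smallness is assumed. Constant external forces and torques of any size are allowed. Under the no-slip condition the thrust may also have a normal component of zero flux, if the momentum that it carries through the body is included in the balance laws. In the plane, no Korn-type inequality bounds the translational velocity by the dissipation. We show that such a bound nevertheless holds on solutions, uniformly in the angular velocity. We then introduce a three-dimensional thrust space, built from logarithmically growing Stokes flows, and prove that it determines the motion at low Reynolds number.
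\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A body immersed in a viscous fluid can move without external forces by acting on the fluid through its own boundary. Ciliated microorganisms and vehicles driven by belts or jets are the standard examples. In the usual model a velocity $v_*$, called the thrust, is prescribed on the boundary relative to the body. One looks for a flow and a rigid motion, both steady in the frame of the body, for which forces and torques balance; see the survey \cite{GaRev}.

In three dimensions the theory is well developed. Galdi \cite{G99} constructed weak solutions for small thrusts of zero flux. He also identified, by means of a finite-dimensional space of tractions, the thrusts that move the body at low Reynolds number. The related control problem is treated in \cite{HST}. Ne\v casov\'a, Roy and Silvestre \cite{NRS1} carried Galdi's theory over to Navier-slip conditions. In \cite{NRS2} they showed that in the no-slip case only the flux has to be small. These existence proofs rest on an idea going back to the work of Weinberger \cite{We} and Serre \cite{Se} on steady falls. The rigid velocity is made part of the unknown in the energy space, and a Korn-type inequality bounds it by the dissipation, uniformly on a sequence of invading domains.

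In the plane this inequality fails for the translational velocity, because a field with finite Dirichlet integral may grow at infinity. For the same reason, Leray's method \cite{Le} does not guarantee that the limit flow is at rest at infinity. For a body with a prescribed translation, existence is known at small Reynolds number \cite{FS} and is a famous open problem otherwise; see \cite{KR,KZ}. Prescribed rotations are studied in \cite{Hi,HMN} for small angular velocity and in \cite{GHM} for a disk. Galdi's early work on self-propulsion \cite{G97} concerns translations of symmetric bodies at low Reynolds number. We know of no existence theorem for a self-propelled plane body without symmetry, even for small thrusts. The closest result for large data is due to Guillod, Korobkov and Ren \cite{GKR}. It gives a flow in the whole plane, with no body, that vanishes at infinity and is driven by a given force of zero mean.

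In this paper we solve the plane existence problem for bodies of arbitrary shape, tangential thrusts of arbitrary size and all Reynolds numbers (Theorem \ref{thm:ex}). Thus the plane exterior problem is solvable for large data when the loads on the body are prescribed in place of its velocity. We follow the scheme of \cite{NRS1}: a Korn-type inequality, an extension of the thrust, invading domains, and comparison with the Stokes problem through a thrust space. Three of these steps need a new argument in the plane.

The first is the control of the translational velocity $\xi$. The Korn-type inequality still bounds the angular velocity $\omega$ and the relative velocity near the body. We bound $\xi$ by using the equations. Where the rotation is weak, we apply a velocity estimate of \cite{GKR} to the relative velocity. Farther out, the rotation itself prevents the mean velocity on circles from drifting; this is a nonlinear counterpart of an effect found by Hishida \cite{Hi} for the linearized system. The two ranges almost meet, and the resulting estimate is uniform in $\omega$ (Lemma \ref{lem:mean}). Uniformity is essential, since $\omega$ is unknown and may tend to zero along the approximation.

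The second is the condition at infinity. If the limit motion has $\omega\ne0$, we show that the condition imposed on the invading domains survives. If $\omega=0$, it may be lost. In that case the flow has a limit at infinity by a theorem of Korobkov, Pileckas and Russo \cite{KPR}, and this limit can be absorbed into the unknown $\xi$.

The third is the comparison with the Stokes problem. Because of the Stokes paradox, the auxiliary flows that define the thrust space grow logarithmically. Moreover, convergence of the Dirichlet integrals does not by itself imply convergence of $\xi$. Lemma \ref{lem:mean} closes this gap and gives a rate (Theorem \ref{thm:prop}).

Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. In Section \ref{sec:ex} we prove the estimates just described and construct a solution. In Section \ref{sec:prop} we build the thrust space and determine which thrusts propel the body.

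\section{Description of the model}\label{sec:model}

Let $\B\subset\R^2$ be the closure of a bounded, simply connected domain of class $C^2$. The fluid occupies $\Omega=\R^2\setminus\B$, and $n$ is the unit normal on $\partial\Omega$ pointing into $\B$. We use dimensionless variables in a frame attached to the body, with origin at its center of mass. For $a\in\R^2$ put $a^\perp=(-a_2,a_1)$. The unknown velocity of the body is
\[
V(x)=\xi+\omega x^\perp,\qquad \xi\in\R^2,\ \omega\in\R .
\]
Let $\lambda>0$ be the Reynolds number. The velocity $v$ and the pressure $p$ of the fluid satisfy
\begin{gather}
-\nabla\cdot\T(v,p)+\lambda\big[(v-V)\cdot\nabla v+\omega v^\perp\big]=0,\qquad \nabla\cdot v=0\quad\text{in }\Omega,\label{eq:NS}\\
\lim_{|x|\to\infty}v(x)=0,\label{eq:inf}
\end{gather}
where $\T(v,p)=2\D(v)-p\mathbb I$ and $\D(v)=\frac12(\nabla v+\nabla v^\top)$. Given a thrust $v_*\in H^{1/2}(\partial\Omega)^2$, we impose one of two conditions on $\partial\Omega$:
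\begin{align}
&(v-V)\cdot n=0,\quad [2\D(v)n+\alpha(v-V-v_*)]_\tau=0, &&\text{where }v_*\cdot n=0,\ \alpha>0;\tag{N}\\
&v=V+v_*, &&\text{where }\int_{\partial\Omega}v_*\cdot n\dS=0.\tag{D}
\end{align}
The subscript $\tau$ denotes the tangential part. We treat both cases together; in case (D), terms containing $\alpha$ are omitted.

The body has mass $m\ge0$. It may be subject to a force $F\in\R^2$ and a torque $M\in\R$, both constant in its own frame. The balance laws read
\begin{equation}\label{eq:bal}
\left\{\begin{aligned}
\lambda\,\omega(m\xi+P)^\perp&=F-\int_{\partial\Omega}\big[\T(v,p)n-\lambda(v_*\cdot n)v\big]\dS,\\
\lambda\,\xi^\perp\cdot P&=M-\int_{\partial\Omega}x^\perp\cdot\big[\T(v,p)n-\lambda(v_*\cdot n)v\big]\dS,
\end{aligned}\right.
\qquad P:=-\int_{\partial\Omega}(v_*\cdot n)\,x\dS .
\end{equation}
The motion is \emph{self-propelled} if $F=0$ and $M=0$. The vector $P$ is the momentum, relative to the body, of the fluid that passes through it. Indeed, every solenoidal field $j$ in $\B$ with $j\cdot n=v_*\cdot n$ has $\int_\B j\dx=P$. When $P=0$, and in particular for every tangential thrust, the self-propelled problem is exactly the plane version of the systems in \cite{G99,NRS1,NRS2}.

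We shall use a classical feature of plane flows. The relative velocity $u=v-V$ satisfies
\begin{equation}\label{eq:cor}
u\cdot\nabla v+\omega v^\perp=u\cdot\nabla u+2\omega u^\perp-\tfrac12\nabla|V|^2 .
\end{equation}
Since $u$ has zero flux, $u=\nabla^\perp\Psi$ for a single-valued $\Psi$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Then $u^\perp=-\nabla\Psi$, and \eqref{eq:NS} becomes
\begin{equation}\label{eq:rel}
-\Delta u+\lambda u\cdot\nabla u+\nabla q=0,\qquad q=p-2\lambda\omega\Psi-\tfrac\lambda2|V|^2 .
\end{equation}
Note that $\nabla u$ is not square integrable at infinity when $\omega\neq0$.

\section{Main results}\label{sec:main}

\subsection{Notation}
We write $B_R=\{|x|<R\}$, $\Omega_R=\Omega\cap B_R$ and $A(s,t)=\{s<|x|<t\}$. We fix $R_0\ge1$ with $\B\subset B_{R_0}$. The norms of $L^q(G)$ and $W^{1,q}(G)$ are $\|\cdot\|_{q,G}$ and $\|\cdot\|_{1,q,G}$. The space of rigid velocities $a+bx^\perp$ is denoted by $\mathcal R$; its basis is $\tilde e_1=e_1$, $\tilde e_2=e_2$, $\tilde e_3=x^\perp$. We put
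\[
L=\log(3+1/\lambda).
\]
The mean of $f$ on the circle $|x|=r$ is $\bar f(r)$. In particular $\bar V(r)=\xi$. For $0<s<t$,
\begin{align}
|\bar f(t)-\bar f(s)|&\le \big(\log(t/s)\big)^{1/2}\,\|\nabla f\|_{2,A(s,t)},\label{eq:log}\\
\big\||x|^{-2}\big(f-\bar f(s)\big)\big\|_{2,A(s,t)}&\le Cs^{-1}\|\nabla f\|_{2,A(s,t)}.\label{eq:wt}
\end{align}
The first bound is the Cauchy--Schwarz inequality. The second follows from the first and the Poincar\'e inequality on circles.

\subsection{Main results}
Weak solutions and the energy inequality are defined in Definition \ref{def:weak}. Our principal result is the following.

\begin{theorem}\label{thm:ex}
Let $v_*\in H^{1/2}(\partial\Omega)^2$ be as in {\rm(N)} or {\rm(D)}. For all $\lambda>0$, $m\ge0$, $F\in\R^2$ and $M\in\R$, problem \eqref{eq:NS}--\eqref{eq:bal} has a weak solution $(v,V)$. The field $v$ is smooth in $\Omega$, has finite Dirichlet integral, and tends to zero uniformly at infinity.

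If $F=0$ and $M=0$, there is a weak solution satisfying the energy inequality. For $\lambda\le\lambda_0$, every such solution obeys
\begin{equation}\label{eq:apriori}
\|\nabla v\|_{2,\Omega}+|\omega|+L^{-1/2}|\xi|\le C(\B,\alpha,v_*,\lambda_0).
\end{equation}
\end{theorem}

To decide whether the body moves, we use three auxiliary Stokes flows $(H^{(i)},\Pi^{(i)})$, constructed in Section \ref{sec:aux}. Each satisfies (N) or (D) with $v_*=0$ and some rigid velocity $H^{(i)}_{\mathcal S}$, and
\begin{equation}\label{eq:aux}
\nabla\cdot\T(H^{(i)},\Pi^{(i)})=0,\quad\nabla\cdot H^{(i)}=0,\quad H^{(i)}=O(\log|x|),\quad \langle g^{(i)},\tilde e_j\rangle=\delta_{ij}.
\end{equation}
Here $g^{(i)}=\T(H^{(i)},\Pi^{(i)})n\in H^{-1/2}(\partial\Omega)^2$, and $\langle\cdot,\cdot\rangle$ is the duality on $\partial\Omega$. The \emph{thrust space} is the span of $g^{(1)},g^{(2)},g^{(3)}$. We set
\[
W_i=-\langle g^{(i)},v_*\rangle,\qquad i=1,2,3 .
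\]
The next statement is the plane form of the linear theory in \cite{G99,NRS1}.

\begin{theorem}\label{thm:stokes}
For $\lambda=0$, $F=0$ and $M=0$, problem \eqref{eq:NS}--\eqref{eq:bal} has exactly one weak solution $(v_0,V_0)$. Its rigid velocity $V_0=\xi_0+\omega_0x^\perp$ is given by $\xi_0=(W_1,W_2)$ and $\omega_0=W_3$. Every element of $\mathcal R$ arises in this way from a tangential thrust.
\end{theorem}

The same three numbers govern the nonlinear problem at low Reynolds number.

\begin{theorem}\label{thm:prop}
Let $F=0$ and $M=0$. There are $\lambda_1,C>0$, depending only on $\B,\alpha,m,v_*$, such that for $0<\lambda\le\lambda_1$ every weak solution satisfying the energy inequality obeys
\begin{equation}\label{eq:rate}
|\xi-(W_1,W_2)|+|\omega-W_3|+\|\nabla(v-v_0)\|_{2,\Omega}\le C\lambda^{1/3}L^{3/2}.
\end{equation}
In particular, for all small $\lambda$, every such solution has $\xi\ne0$ if $(W_1,W_2)\neq0$, and $\omega\ne0$ if $W_3\ne0$.
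\end{theorem}

\begin{remark}\label{rem:sym}
Suppose that $\B$ and $v_*$ are symmetric about the $x_1$-axis, $F$ is parallel to $e_1$, and $M=0$. Then the proof gives a symmetric solution, with $\omega=0$ and $\xi$ parallel to $e_1$. For $v_*=0$ this solves the equations of steady fall for a symmetric plane body of any effective weight $F$. When $F\ne0$, however, we do not prove the energy inequality, and we do not exclude $V=0$.
\end{remark}

\begin{remark}
Thrusts with nonzero total flux are not covered. The papers \cite{G99,NRS1,NRS2} omit the two terms containing $P$ in \eqref{eq:bal}. If $P\ne0$, the system without these terms is not Galilean invariant. Our proof uses this invariance when $\omega=0$, so we make no claim for that variant.
\end{remark}

\section{Steady motion in a plane Navier--Stokes fluid}\label{sec:ex}

Let $\V$ be the space of pairs $(w,w_{\mathcal S})$, where $w\in H^1_{\rm loc}(\overline\Omega)^2$ and $w_{\mathcal S}=a_w+b_wx^\perp\in\mathcal R$, such that
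\[
\nabla w\in L^2(\Omega),\qquad \nabla\cdot w=0,\qquad
\begin{cases}(w-w_{\mathcal S})\cdot n=0\ \text{ on }\partial\Omega&\text{in case (N)},\\ w=w_{\mathcal S}\ \text{ on }\partial\Omega&\text{in case (D)}.\end{cases}
\]
We denote such a pair by $w$. Put
\[
(w,\varphi)_\V=2\int_\Omega\D(w):\D(\varphi)\dx+\alpha\int_{\partial\Omega}(w-w_{\mathcal S})\cdot(\varphi-\varphi_{\mathcal S})\dS,\qquad \|w\|_\V=(w,w)_\V^{1/2}.
\]
Let $\V_R$ consist of the $w\in\V$ that vanish for $|x|\ge R$, and let $\C=\bigcup_{R>R_0}\V_R$. An \emph{extension} of $v_*$ is a solenoidal field $h\in H^1(\Omega)^2$, supported in $B_{R_0}$, with $h=v_*$ on $\partial\Omega$. For $\varphi\in\C$ set
\[
N(v,V;\varphi)=\int_\Omega\big[((v-V)\cdot\nabla\varphi)\cdot v-\omega v^\perp\cdot\varphi\big]\dx-\omega(m\xi+P)^\perp\cdot a_\varphi-(\xi^\perp\cdot P)\,b_\varphi .
\]
Multiplying \eqref{eq:NS} by $\varphi$ and using \eqref{eq:bal} and the boundary condition leads to the following definition.

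\begin{definition}\label{def:weak}
Let $h$ be an extension of $v_*$. A pair $(v,V)$ is a weak solution if $w=v-h$ belongs to $\V$ with $w_{\mathcal S}=V$, if \eqref{eq:inf} holds uniformly, and if
\begin{equation}\label{eq:weak}
(w,\varphi)_\V+2\int_\Omega\D(h):\D(\varphi)\dx=\lambda N(v,V;\varphi)+F\cdot a_\varphi+Mb_\varphi\qquad\text{for all }\varphi\in\C .
\end{equation}
For $F=0$ and $M=0$, the energy inequality is
\begin{equation}\label{eq:EI}
2\|\D(v)\|_{2,\Omega}^2+\alpha\|v-V-v_*\|_{2,\partial\Omega}^2\le\langle\T(v,p)n,v_*\rangle+\frac\lambda2\int_{\partial\Omega}(v_*\cdot n)\big(|V|^2-|v_*|^2\big)\dS,
\end{equation}
where
\[
\langle\T(v,p)n,v_*\rangle:=\int_\Omega\Big(2\D(v):\D(h)+\lambda\big[(v-V)\cdot\nabla v+\omega v^\perp\big]\cdot h\Big)\dx .
\]
\end{definition}

The identity \eqref{eq:weak} does not depend on the choice of $h$. Neither does the last integral, as one sees by testing with the difference of two extensions. Testing with fields compactly supported in $\Omega$ gives a pressure. By interior regularity for \eqref{eq:rel}, the pair $(v,p)$ is then a smooth solution of \eqref{eq:NS}.

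We begin with the part of the Korn-type inequality of \cite{NRS1} that survives in the plane.

\begin{lemma}\label{lem:korn}
There is $K=K(\B,\alpha)$ such that, for all $w\in\V$,
\[
\|\nabla w\|_{2,\Omega}+|b_w|+\|w-w_{\mathcal S}\|_{1,2,\Omega_{R_0}}+|\bar w(R_0)-a_w|\le K\|w\|_\V .
\]
\end{lemma}
\begin{proof}
Let $z=w-w_{\mathcal S}$. A rigid field vanishing on $\partial\Omega$ is zero. Hence Korn's second inequality and compactness give
\[
\|z\|_{1,2,\Omega_{R_0}}\le C\big(\|\D(z)\|_{2,\Omega_{R_0}}+\|z\|_{2,\partial\Omega}\big)\le C\|w\|_\V .
\]
By the trace theorem this also bounds $\bar z(R_0)=\bar w(R_0)-a_w$. Extend $z$ to $\B$ with $\|z\|_{1,2,\B}\le C\|w\|_\V$, and extend $w$ by $w_{\mathcal S}+z$. Then $\nabla w\in L^2(\R^2)$, and the Fourier transform gives
\[
\|\nabla w\|_{2,\R^2}\le\sqrt2\,\|\D(w)\|_{2,\R^2}\le C\|w\|_\V .
\]
Finally, $(2|\B|)^{1/2}|b_w|=\|\nabla(w-z)\|_{2,\B}\le C\|w\|_\V$.
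\end{proof}

Thus $\|w\|_\V=0$ exactly when $w=w_{\mathcal S}$ is constant, and $\V/\R^2$ is a Hilbert space. For $w\in\V_R$, \eqref{eq:log} gives $|a_w|\le C(1+\log R)^{1/2}\|w\|_\V$. So $\V_R$ is a Hilbert space too, with norm equivalent to that of $H^1(\Omega_R)^2\times\mathcal R$. The bound on $a_w$ degenerates as $R\to\infty$; it will be replaced by Lemma \ref{lem:xi}.

\subsection{Extension of the boundary values}
We use Hopf's construction, as is done in \cite{NRS2} in three dimensions.

\begin{lemma}\label{lem:hopf}
For every $\eta>0$ there is an extension $h$ of $v_*$ such that
\[
\big\||z|\,|h|\big\|_{2,\Omega_{R_0}}\le\eta\|z\|_{1,2,\Omega_{R_0}}
\]
for all $z\in H^1(\Omega_{R_0})^2$ in case {\rm(N)}, and for all such $z$ vanishing on $\partial\Omega$ in case {\rm(D)}.
\end{lemma}
\begin{proof}
Since the flux vanishes, $v_*$ is the trace of $\nabla^\perp\phi$ for some $\phi\in H^2(\Omega_{R_0})$. In case (N), $\phi$ is constant on $\partial\Omega$, and we take this constant to be zero. Let $d$ be the distance to $\partial\Omega$. For small $\varepsilon$, choose a smooth $\chi_\varepsilon:[0,\infty)\to[0,1]$ equal to $1$ near $0$, vanishing on $[\varepsilon,\infty)$, with $|\chi_\varepsilon'(d)|\le\varepsilon/d$. Then $h=\nabla^\perp(\chi_\varepsilon(d)\phi)$ is an extension, and
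\[
\big\||z|\,|h|\big\|_2\le\varepsilon\|z\phi/d\|_2+\|z\|_4\|\nabla\phi\|_{4,\{d<\varepsilon\}} .
\]
We bound $\|z\phi/d\|_2$ by $\|z/d\|_2\|\phi\|_\infty$ in case (D), and by $\|z\|_4\|\phi/d\|_4$ in case (N). The claim follows from the Hardy and Sobolev inequalities on letting $\varepsilon\to0$.
\end{proof}

The next lemma shows that $\xi$ drops out of the nonlinear part of the energy balance.

\begin{lemma}\label{lem:cancel}
Let $w\in\V$, $V=w_{\mathcal S}$, $v=w+h$, $u=v-V$ and $z=w-V$. Put
\[
Q(z)=\int_\Omega\big((z+h)\cdot\nabla z\big)\cdot h\dx .
\]
Then
\begin{equation}\label{eq:Q}
\int_\Omega\big(u\cdot\nabla v+\omega v^\perp\big)\cdot h\dx+\frac12\int_{\partial\Omega}(v_*\cdot n)\big(|V|^2-|v_*|^2\big)\dS=Q(z).
\end{equation}
If $w\in\C$, then $N(v,V;w)=Q(z)$.
\end{lemma}
\begin{proof}
We integrate \eqref{eq:cor} against $h$. Since $u=z+h$ and $u\cdot n=v_*\cdot n$,
\begin{gather*}
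\int_\Omega(u\cdot\nabla u)\cdot h\dx=Q(z)+\frac12\int_{\partial\Omega}(v_*\cdot n)|v_*|^2\dS,\\
\int_\Omega\nabla|V|^2\cdot h\dx=\int_{\partial\Omega}(v_*\cdot n)|V|^2\dS .
\end{gather*}
Next, $z\cdot n=0$ on the connected curve $\partial\Omega$, so $z=\nabla^\perp\phi$ with $\phi=0$ on $\partial\Omega$. Hence $\int_\Omega u^\perp\cdot h\dx=-\int_\Omega\nabla\phi\cdot h\dx=0$. This proves \eqref{eq:Q}.

Let $w\in\C$. The last two terms of $N(v,V;w)$ add up to zero, because $a^\perp\cdot b=-a\cdot b^\perp$. Writing $w=v-h$ and integrating by parts, we find
\[
N(v,V;w)=\int_{\partial\Omega}(v_*\cdot n)\big(\tfrac12|v|^2-v_*\cdot v\big)\dS+\int_\Omega\big(u\cdot\nabla v+\omega v^\perp\big)\cdot h\dx .
\]
In case (N) the boundary term vanishes. In case (D), $\frac12|v|^2-v_*\cdot v=\frac12(|V|^2-|v_*|^2)$ on $\partial\Omega$. In both cases \eqref{eq:Q} gives the result.
\end{proof}

By \eqref{eq:Q}, the energy inequality \eqref{eq:EI} is equivalent to
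\begin{equation}\label{eq:EI2}
\|w\|_\V^2+2\int_\Omega\D(h):\D(w)\dx\le\lambda Q(z).
\end{equation}
From now on, given $\lambda_0\ge\lambda$, we take $h$ from Lemma \ref{lem:hopf} with $\eta=(2\lambda_0K^2)^{-1}$. Then Lemma \ref{lem:korn} gives
\begin{equation}\label{eq:Qbd}
|Q(z)|\le\frac1{2\lambda_0}\|w\|_\V^2+K\|h\|_{4,\Omega}^2\|w\|_\V .
\end{equation}

\subsection{Control of the translational velocity}
We need the following theorem of Guillod, Korobkov and Ren \cite[Section 3]{GKR}, rescaled to the Reynolds number $\lambda$. Refinements are given in \cite{KR,KZ}.

\begin{theorem}[\cite{GKR}]\label{thm:GKR}
Let $(u,q)$ be a smooth solution of $-\Delta u+\lambda u\cdot\nabla u+\nabla q=0$, $\nabla\cdot u=0$ in the closure of $A(s,t)$. Let $\mu=\max\{|\bar u(s)|,|\bar u(t)|\}>0$. Then, with an absolute constant $C_*$,
\[
|\bar u(t)-\bar u(s)|\le C_*\Big(1+\frac1{\lambda s\mu}\Big)\|\nabla u\|_{2,A(s,t)} .
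\]
\end{theorem}

For $u=v-V$ the right-hand side grows like $|\omega|t$, so this is useful only at moderate distances. The next lemma takes over beyond them. In Lemmas \ref{lem:rot} and \ref{lem:mean} we assume that $0<\rho<R\le\infty$, that $\delta>0$, and that
\begin{equation}\label{eq:hyp}
(v,p)\text{ is a smooth solution of \eqref{eq:NS} in }A(\rho,R)\text{ with zero flux},\qquad\|\nabla v\|_{2,A(\rho,R)}\le\delta .
\end{equation}

\begin{lemma}\label{lem:rot}
Let $\omega\ne0$ and $0<\theta\le1/2$. If $\rho\le s$ and $4s\le t<R$, then
\[
|\bar v(t)-\bar v(s)|\le C\theta^{1/2}\delta+\frac{C_\theta\,\delta}{|\omega|s}\Big(|\bar v(s)-\xi|+\delta+\frac1{\lambda s}\Big),
\]
where $C$ is absolute and $C_\theta$ depends only on $\theta$.
\end{lemma}
\begin{proof}
Choose $\chi\in C_c^\infty(s,t)$ equal to $1$ on $[(1+\theta)s,(1-\theta)t]$ and monotone on each of the two remaining intervals, with $|r^j\chi^{(j)}(r)|\le C_\theta$ for $j\le2$. For a unit vector $e$ put
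\[
\phi=\chi(|x|)\frac{e\cdot x}{|x|^2},\qquad\varphi=\nabla^\perp\phi .
\]
Then $|\varphi|\le C_\theta|x|^{-2}$ and $|\nabla\varphi|\le C_\theta|x|^{-3}$. Let $\zeta=\curl v=\partial_1v_2-\partial_2v_1$. Since $v$ is solenoidal,
\[
\curl\big(v^\perp-x^\perp\cdot\nabla v\big)=-x^\perp\cdot\nabla\zeta,\qquad x\cdot\nabla v=\zeta x^\perp+(x^\perp\cdot\nabla v)^\perp .
\]
The last term has zero mean on circles; this gives the formula for $\bar v'$ used by Gilbarg and Weinberger \cite{GW}. Integrating by parts twice, we obtain
\[
\int\big(v^\perp-x^\perp\cdot\nabla v\big)\cdot\varphi\dx=-\int\zeta\,x^\perp\cdot\nabla\phi\dx=-\int\chi\,\zeta\,\frac{e\cdot x^\perp}{|x|^2}\dx=-2\pi\,e\cdot\int_s^t\chi\,\bar v'\,{\rm d}r .
\]
Testing \eqref{eq:NS} with $\varphi$ therefore yields
\[
2\pi\omega\,e\cdot\int_s^t\chi\,\bar v'\,{\rm d}r=\int\big((v-\xi)\cdot\nabla v\big)\cdot\varphi\dx+\frac1\lambda\int\nabla v:\nabla\varphi\dx .
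\]
By \eqref{eq:wt}, the right-hand side is at most $C_\theta\delta s^{-1}\big(|\bar v(s)-\xi|+\delta+(\lambda s)^{-1}\big)$ in absolute value.

The integral $\int\chi\bar v'\,{\rm d}r=-\int\chi'\bar v\,{\rm d}r$ is an average of $\bar v$ over $[(1-\theta)t,t]$ minus an average over $[s,(1+\theta)s]$. By \eqref{eq:log}, it differs from $\bar v(t)-\bar v(s)$ by at most $C\theta^{1/2}\delta$. Since $e$ is arbitrary, the lemma follows.
\end{proof}

We now combine the two estimates. The point is that $\omega$ does not appear in the result.

\begin{lemma}\label{lem:mean}
There is an absolute constant $C$ such that, for all $\omega\in\R$ and $\rho\le t<R$,
\[
|\bar v(t)-\bar v(\rho)|\le C\delta(\log\Lambda)^{1/2},\qquad\Lambda:=2+\frac{|\bar v(\rho)-\xi|}{\delta}+\frac1{\lambda\rho\delta}.
\]
\end{lemma}
\begin{proof}
Put $u=v-V$, so that $\bar u=\bar v-\xi$. Define
\[
r_1=\Lambda\rho,\qquad r_2=\max\{r_1,\delta/|\omega|\},\qquad r_3=\Lambda r_2,
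\]
with $r_2=r_3=\infty$ if $\omega=0$. Note that $\lambda r_1\delta\ge1$. These radii divide $[\rho,t]$ into at most four intervals, and we bound the increment of $\bar v$ on each of them.

On $[\rho,r_1]$ and on $[r_2,r_3]$, the increment is at most $\delta(\log\Lambda)^{1/2}$ by \eqref{eq:log}.

Next let $r_1<r\le\min\{r_2,t\}$. Then $|\omega|r\le\delta$, and so
\[
\|\nabla u\|_{2,A(r_1,r)}\le\delta+\sqrt{2\pi}\,|\omega|r\le4\delta .
\]
Let $\mu=\max\{|\bar u(r_1)|,|\bar u(r)|\}$. If $\mu\le\delta$, then $|\bar u(r)-\bar u(r_1)|\le2\delta$. If $\mu>\delta$, then $\lambda r_1\mu\ge1$. Since $u$ solves \eqref{eq:rel}, Theorem \ref{thm:GKR} gives $|\bar u(r)-\bar u(r_1)|\le8C_*\delta$.

Finally let $t>r_3$. If $t<4r_3$, the increment on $[r_3,t]$ is at most $C\delta$ by \eqref{eq:log}. Otherwise, the preceding steps and the definition of $r_3$ give
\[
|\bar u(r_3)|\le|\bar u(\rho)|+C\delta(\log\Lambda)^{1/2}\le C\Lambda\delta,\qquad\frac1{\lambda r_3}\le\delta,\qquad|\omega|r_3\ge\Lambda\delta .
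\]
Lemma \ref{lem:rot} with $s=r_3$ and $\theta=1/2$ then yields $|\bar v(t)-\bar v(r_3)|\le C\delta$.
\end{proof}

The missing half of the Korn-type inequality follows, for solutions.

\begin{lemma}\label{lem:xi}
Let $w\in\V$ and $V=w_{\mathcal S}$, and suppose that $v=w+h$ solves \eqref{eq:NS} in $\Omega_R$. Assume either that $R<\infty$ and $w\in\V_R$, or that $R=\infty$ and \eqref{eq:inf} holds uniformly. Then
\[
|\xi|+\sup_{R_0\le t<R}|\bar v(t)|\le C(\B,\alpha)\,L^{1/2}\big(1+\|w\|_\V\big).
\]
\end{lemma}
\begin{proof}
We have $v=w$ for $|x|\ge R_0$. By Lemma \ref{lem:korn}, \eqref{eq:hyp} holds with $\rho=R_0$ and $\delta=1+K\|w\|_\V$, and $|\bar v(R_0)-\xi|\le\delta$. Thus $\Lambda\le3+1/\lambda$, and Lemma \ref{lem:mean} gives $|\bar v(t)-\bar v(R_0)|\le C\delta L^{1/2}$. Since $\bar v(t)\to0$ as $t\to R$, the same bound holds for $|\bar v(R_0)|$, and the claim follows.
\end{proof}

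\subsection{Behavior at infinity}
For $\omega=0$ we use the following theorem of Korobkov, Pileckas and Russo. It builds on work of Gilbarg and Weinberger \cite{GW} and of Amick \cite{Am}.

\begin{theorem}[\cite{KPR}]\label{thm:KPR}
Every solution of the steady Navier--Stokes equations with finite Dirichlet integral in a plane exterior domain converges uniformly at infinity to a constant vector.
\end{theorem}

For $\omega\ne0$ the distant streamlines of $u$ are closed. We exploit this through the known device of cutting off along streamlines, which removes the drift from the energy estimate for the vorticity.

\begin{lemma}\label{lem:unif}
Assume \eqref{eq:hyp} with $R=\infty$ and $\omega\ne0$. If $\bar v(r)\to0$ as $r\to\infty$, then $v(x)\to0$ uniformly as $|x|\to\infty$.
\end{lemma}
\begin{proof}
For large $r$, put $v_r(y)=v(ry)$ and $\zeta_r=\curl v_r$ on $A=A(1/4,4)$. By the Poincar\'e inequality, $\varepsilon_r:=\|v_r\|_{1,2,A}\to0$ as $r\to\infty$. The vorticity equation reads
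\[
\Delta\zeta_r=-\lambda\omega r^2\,U_r\cdot\nabla\zeta_r,\qquad U_r=y^\perp-\frac{v_r-\xi}{\omega r}.
\]
Since the flux vanishes, $U_r=\nabla^\perp\Theta_r$. With a suitable additive constant, $\Theta_r\to|y|^2/2$ in $H^2(A)$, hence uniformly and in $W^{1,8}(A)$.

Fix $\chi\in C_c^\infty(1/20,5)$ equal to $1$ on $[1/10,3]$, and put $\eta=\chi(\Theta_r)$. For large $r$,
\[
\eta\in C_c^\infty(A),\qquad\eta=1\text{ on }A':=A(1/2,2),\qquad U_r\cdot\nabla\eta=0,\qquad\|\nabla\eta\|_{8,A}\le C .
\]
Multiply the vorticity equation by $\eta^4\zeta_r$ and integrate. The drift term vanishes, and we obtain
\[
\|\nabla(\eta^2\zeta_r)\|_2^2=4\int_A\eta^2\zeta_r^2|\nabla\eta|^2\,{\rm d}y\le4\|\eta^2\zeta_r\|_4\|\zeta_r\|_2\|\nabla\eta\|_8^2 .
\]
The Sobolev inequality now gives $\|\zeta_r\|_{4,A'}\le\|\eta^2\zeta_r\|_4\le C\varepsilon_r$. Since $\Delta v_r=\nabla^\perp\zeta_r$, interior estimates bound $v_r$ by $C\varepsilon_r$ in $W^{1,4}(A(3/4,3/2))$. Hence $\sup_{|x|=r}|v|\le C\varepsilon_r$.
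\end{proof}

\subsection{Approximating solutions and existence of a weak solution}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: bounded domains.} Fix $R>R_0$. We look for $w\in\V_R$ such that $v=w+h$ and $V=w_{\mathcal S}$ satisfy \eqref{eq:weak} for all $\varphi\in\V_R$. For any $w\in\V_R$, the left-hand side of \eqref{eq:weak} minus the right-hand side, evaluated at $\varphi=w$, equals
\begin{equation}\label{eq:coer}
\|w\|_\V^2+2\int_\Omega\D(h):\D(w)\dx-\lambda Q(z)-F\cdot\xi-M\omega\ \ge\ \tfrac12\|w\|_\V^2-C\|w\|_\V-|F||\xi| .
\end{equation}
Here we used Lemmas \ref{lem:korn} and \ref{lem:cancel} and \eqref{eq:Qbd}; the constant $C$ does not depend on $R$. Since $|\xi|\le C_R\|w\|_\V$, this expression is positive on a large sphere of $\V_R$.

By Brouwer's theorem, the Galerkin equations for any orthonormal basis of $\V_R$ have solutions inside that sphere. The embedding $H^1(\Omega_R)\subset L^4(\Omega_R)$ is compact, so we may pass to a weak limit in $N$. This gives a solution $w_R\in\V_R$. We denote the associated quantities by $v_R,\xi_R,\omega_R,z_R$. As before, $v_R$ is a smooth solution of \eqref{eq:NS} in $\Omega_R$.

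\emph{Step 2: bounds independent of $R$.} Taking $\varphi=w_R$ shows that the left-hand side of \eqref{eq:coer} vanishes at $w_R$. Lemma \ref{lem:xi} applies to $w_R$, and therefore
\[
\tfrac12\|w_R\|_\V^2\le C\|w_R\|_\V+C|F|L^{1/2}\big(1+\|w_R\|_\V\big).
\]
So $\|w_R\|_\V$ is bounded. By Lemmas \ref{lem:korn} and \ref{lem:xi}, so are $\xi_R$, $\omega_R$, $\|\nabla w_R\|_{2,\Omega}$ and $\|w_R\|_{1,2,\Omega_r}$ for each fixed $r$.

Along a sequence $R\to\infty$ we thus have $\xi_R\to\xi$ and $\omega_R\to\omega$. Moreover, $w_R\rightharpoonup w$ in $H^1(\Omega_r)$ for every $r$, and $\nabla w_R\rightharpoonup\nabla w$ in $L^2(\Omega)$. The limit belongs to $\V$, with $w_{\mathcal S}=V=\xi+\omega x^\perp$. The pair $(v,V)$, where $v=w+h$, satisfies \eqref{eq:weak} for all $\varphi\in\C$. Since $z_R\to z$ in $L^4(\Omega_{R_0})$, we also have $Q(z_R)\to Q(z)$. If $F=0$ and $M=0$, weak lower semicontinuity gives \eqref{eq:EI2}. It remains to arrange \eqref{eq:inf}.

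\emph{Step 3: the case $\omega\ne0$.} Let $\delta$ be a common bound for the norms $\|\nabla w_R\|_{2,\Omega}$, and fix $s\ge R_0$. Apply Lemma \ref{lem:rot} to $v_R$ and let $t\to R$, so that $\bar v_R(t)\to0$. Letting $R\to\infty$ along the sequence, we obtain
\[
|\bar v(s)|\le C\theta^{1/2}\delta+\frac{C_\theta\,\delta}{|\omega|s}\Big(|\bar v(s)|+|\xi|+\delta+\frac1{\lambda s}\Big).
\]
Hence $\limsup_{s\to\infty}|\bar v(s)|\le C\theta^{1/2}\delta$ for every $\theta\in(0,1/2]$. Thus $\bar v(s)\to0$, and Lemma \ref{lem:unif} gives \eqref{eq:inf}.

\emph{Step 4: the case $\omega=0$.} Now $u=v-\xi$ solves \eqref{eq:rel} and has finite Dirichlet integral. By Theorem \ref{thm:KPR}, $v$ tends uniformly to some $c\in\R^2$. Replace $(v,\xi)$ by $(v-c,\xi-c)$. This leaves $u$, $z$ and $\nabla v$ unchanged, so it affects neither \eqref{eq:EI2} nor the left-hand side of \eqref{eq:weak}. The change in $N$ is
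\[
-c\cdot\int_\Omega u\cdot\nabla\varphi\dx+(c^\perp\cdot P)b_\varphi=-c\cdot\int_{\partial\Omega}(v_*\cdot n)\varphi_{\mathcal S}\dS+(c^\perp\cdot P)b_\varphi=\big(c\cdot P^\perp+c^\perp\cdot P\big)b_\varphi=0 .
\]
So the new pair is a weak solution.

\emph{Step 5: the estimate.} Let $F=0$ and $M=0$. For any weak solution satisfying the energy inequality, \eqref{eq:EI2} and \eqref{eq:Qbd} give $\|w\|_\V\le C(\B,\alpha,v_*,\lambda_0)$. Lemmas \ref{lem:korn} and \ref{lem:xi} then give \eqref{eq:apriori}.
\end{proof}

In the setting of Remark \ref{rem:sym}, replace $h$ by its symmetric part and $\V_R$ by its subspace of symmetric fields. For symmetric $(v,V)$, both sides of \eqref{eq:weak} vanish on antisymmetric test functions. The rest of the proof is unchanged.

\section{Thrusts that propel the body}\label{sec:prop}

In this section $F=0$ and $M=0$.

\subsection{Auxiliary Stokes problems}\label{sec:aux}
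We recall a classical fact \cite[Section V.3]{G}. If $(v,p)$ is a Stokes flow in $|x|>r$ with finite Dirichlet integral, then there are constants $c\in\R^2$ and $p_\infty\in\R$ such that
\begin{equation}\label{eq:decay}
|x|\,|v-c|+|x|^2\big(|\nabla v|+|p-p_\infty|\big)\le C\qquad\text{for }|x|\ge2r .
\end{equation}

Suppose that $w\in\V$ is a Stokes flow for $|x|>R_0$, with $c=0$. For $\rho\ge2R_0$, let $\phi$ be its stream function with zero mean on $A(\rho,2\rho)$. Then $|\phi|\le C$ on this annulus. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $w^\rho=\nabla^\perp(\chi(|x|/\rho)\phi)$ and $w^\rho_{\mathcal S}=w_{\mathcal S}$. Then $w^\rho\in\V_{2\rho}$, and
\begin{equation}\label{eq:cut}
\|w-w^\rho\|_\V\le C/\rho,\qquad|x|\,|w^\rho|+|x|^2|\nabla w^\rho|\le C\quad\text{for }|x|\ge2R_0 .
\end{equation}

We now construct the flows \eqref{eq:aux}. For $i=1,2$, the Stokes flow generated by a point force $e_i$ at the origin has velocity and pressure
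\[
\frac1{4\pi}\nabla^\perp\big((\log|x|-1)\,e_i^\perp\cdot x\big),\qquad\frac{x_i}{2\pi|x|^2}.
\]
Cutting off the stream function and the pressure gives a smooth pair $(S^{(i)},\pi^{(i)})$, with $S^{(i)}$ solenoidal. It vanishes in $B_{R_0}$ and agrees with this flow outside $B_{2R_0}$. The field $G^{(i)}=-\nabla\cdot\T(S^{(i)},\pi^{(i)})$ has compact support and integral $e_i$. Put $S^{(3)}=0$ and $G^{(3)}=0$.

Write $[\varphi]_1,[\varphi]_2$ for the components of $a_\varphi$, and $[\varphi]_3=b_\varphi$. The functional $\varphi\mapsto[\varphi]_i-\int G^{(i)}\cdot\varphi\dx$ vanishes on constants. By Lemma \ref{lem:korn} and the Poincar\'e inequality, it is bounded on $\V/\R^2$. Hence there is $k^{(i)}\in\V$ with
\begin{equation}\label{eq:k}
(k^{(i)},\varphi)_\V=[\varphi]_i-\int_\Omega G^{(i)}\cdot\varphi\dx\qquad\text{for all }\varphi\in\V .
\end{equation}
Set $H^{(i)}=S^{(i)}+k^{(i)}$ and $H^{(i)}_{\mathcal S}=k^{(i)}_{\mathcal S}$. Then
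\begin{equation}\label{eq:H}
2\int_\Omega\D(H^{(i)}):\D(\varphi)\dx+\alpha\int_{\partial\Omega}(H^{(i)}-H^{(i)}_{\mathcal S})\cdot(\varphi-\varphi_{\mathcal S})\dS=[\varphi]_i\qquad\text{for all }\varphi\in\C .
\end{equation}
This is the weak form of \eqref{eq:aux}. By \eqref{eq:decay} applied to $k^{(i)}$, we have $H^{(i)}=O(\log|x|)$ and $\nabla H^{(i)}=O(|x|^{-1})$. We normalize the pressure $\Pi^{(i)}$ to vanish at infinity. Green's formula gives
\begin{equation}\label{eq:W}
W_i=-2\int_\Omega\D(H^{(i)}):\D(h)\dx .
\end{equation}

\subsection{The thrust space on tangential motions}

\begin{lemma}\label{lem:indep}
If $g=\sum_ic_ig^{(i)}$ annihilates every tangential field in $H^{1/2}(\partial\Omega)^2$, then $c_1=c_2=c_3=0$.
\end{lemma}
\begin{proof}
Let $H=\sum_ic_iH^{(i)}$ and $U=H-H_{\mathcal S}$. By assumption, $\int_\Omega\D(U):\D(\varphi)\dx=0$ for every solenoidal $\varphi\in H^1(\Omega)^2$ with bounded support and tangential trace. In case (N), such fields belong to $\C$ with $\varphi_{\mathcal S}=0$, and \eqref{eq:H} gives $U=0$ on $\partial\Omega$. In case (D), this holds by definition.

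Let $\zeta=\curl U$. Take $\varphi=\nabla^\perp\phi$, where $\phi\in H^2(\Omega)\cap H^1_0(\Omega)$ has bounded support. Since $U$ has zero trace,
\[
\int_\Omega\zeta\,\Delta\phi\dx=2\int_\Omega\D(U):\D(\varphi)\dx=0 .
\]
In particular, $\zeta$ is harmonic in $\Omega$. Let $\zeta_1$ be the harmonic function in $\Omega_{R_0}$ that vanishes on $\partial\Omega$ and equals $\zeta$ on $\partial B_{R_0}$. A partition of unity and Green's formula give $\int_{\Omega_{R_0}}(\zeta-\zeta_1)\Delta\phi\dx=0$ for all $\phi\in H^2\cap H^1_0(\Omega_{R_0})$. As $\Delta$ maps this space onto $L^2(\Omega_{R_0})$, we have $\zeta=\zeta_1$.

So $\zeta$ is a bounded harmonic function in a plane exterior domain, with zero boundary values. Hence $\zeta=0$. The extension of $U$ by zero to $\B$ then has zero divergence and curl in $\R^2$, so it vanishes identically. Thus $H$ is rigid, and \eqref{eq:H} gives $\sum_ic_i[\varphi]_i=0$ for all $\varphi\in\C$. Therefore every $c_i$ is zero.
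\end{proof}

\subsection{The relation between the thrust and the velocity of the body}

\begin{proof}[Proof of Theorem \ref{thm:stokes}]
By the Riesz theorem on $\V/\R^2$, there is $w_0\in\V$ with
\begin{equation}\label{eq:w0}
(w_0,\varphi)_\V=-2\int_\Omega\D(h):\D(\varphi)\dx\qquad\text{for all }\varphi\in\V .
\end{equation}
The field $v_0=w_0+h$ is a Stokes flow. Subtracting a constant from $w_0$ and from $V_0=(w_0)_{\mathcal S}$, we may assume that $c=0$ in \eqref{eq:decay}. Then $(v_0,V_0)$ is a weak solution. If $w$ is the difference of two weak solutions, then $(w,w^\rho)_\V=0$. By \eqref{eq:cut}, $\|w\|_\V=0$. So $w=w_{\mathcal S}$ is constant, and hence zero.

Take $\varphi=w_0$ in \eqref{eq:k} and $\varphi=k^{(i)}$ in \eqref{eq:w0}. Since $S^{(i)}$ and $G^{(i)}$ vanish on the support of $h$, \eqref{eq:W} gives
\[
[w_0]_i=W_i+\int_\Omega G^{(i)}\cdot v_0\dx .
\]
Apply Green's formula to $S^{(i)}$ and $v_0$ in $\Omega_R$, with the pressure of $v_0$ normalized to vanish at infinity. There is no contribution from $\partial\Omega$. By \eqref{eq:decay}, the contribution from $\partial B_R$ is $O(R^{-1}\log R)$. So the last integral vanishes, and $[w_0]_i=W_i$. By Lemma \ref{lem:indep}, the map $v_*\mapsto(W_1,W_2,W_3)$ sends the tangential thrusts onto $\R^3$.
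\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
Fix $h$ corresponding to $\lambda_0=1$. Let $\lambda_1=(2R_0)^{-3}$ and $\lambda\le\lambda_1$, and put $\rho=\lambda^{-1/3}\ge2R_0$. Below, $C$ is independent of $\lambda$ and of the solution.

\emph{Step 1: the nonlinear term.} By Step 5 of the proof of Theorem \ref{thm:ex}, $\|w\|_\V\le C$. Then \eqref{eq:Qbd} and Lemma \ref{lem:korn} give $|Q(z)|+|\omega|\le C$. Lemma \ref{lem:xi} and the Poincar\'e inequality give
\[
|\xi|+\|v\|_{4,\Omega_{2R_0}}\le CL^{1/2},\qquad|\bar v(t)|+t^{-1}\|v\|_{2,A(t,2t)}\le CL^{1/2}\quad(t\ge R_0).
\]
Consider $N(v,V;w_0^\rho)$. The integral over $\Omega_{2R_0}$ and the last two terms of $N$ contribute at most $CL$. By \eqref{eq:cut}, each annulus $A(t,2t)$ with $t\ge2R_0$ contributes at most
\[
C\int_{A(t,2t)}\Big(\frac{(|v|+|\xi|)|v|}{t^2}+\frac{|\omega||v|}{t}\Big)\dx\le CL\,t .
\]
Summing over dyadic annuli up to the radius $2\rho$, we obtain $|N(v,V;w_0^\rho)|\le CL\rho$.

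\emph{Step 2: convergence in energy.} Let $y=w-w_0=v-v_0$. By \eqref{eq:w0}, the energy inequality \eqref{eq:EI2} says that $(y,w)_\V\le\lambda Q(z)\le C\lambda$. Likewise, \eqref{eq:weak} says that $(y,w_0^\rho)_\V=\lambda N(v,V;w_0^\rho)$. Therefore
\[
\|y\|_\V^2=(y,w)_\V-(y,w_0^\rho)_\V-(y,w_0-w_0^\rho)_\V\le C\lambda L\rho+C\rho^{-1}\|y\|_\V .
\]
Hence $\|y\|_\V\le CL\lambda^{1/3}$. Lemma \ref{lem:korn} now gives
\begin{equation}\label{eq:near}
\|\nabla y\|_{2,\Omega}+|\omega-\omega_0|+|\bar y(R_0)-(\xi-\xi_0)|\le CL\lambda^{1/3}.
\end{equation}

\emph{Step 3: the translational velocity.} By \eqref{eq:near} and \eqref{eq:decay}, we have $\|\nabla v\|_{2,A(\rho,\infty)}\le\delta:=C_1L\lambda^{1/3}$ for some constant $C_1\ge1$. Apply Lemma \ref{lem:mean} in $A(\rho,\infty)$. Since $|\bar v(\rho)-\xi|\le CL$, we have $\Lambda\le C/\lambda$. Letting $t\to\infty$ gives
\[
|\bar v(\rho)|\le CL^{3/2}\lambda^{1/3}.
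\]
Moreover, $|\bar v_0(\rho)|\le C\lambda^{1/3}$ by \eqref{eq:decay}. By \eqref{eq:log} and \eqref{eq:near},
\[
|\bar y(\rho)-\bar y(R_0)|\le CL^{3/2}\lambda^{1/3}.
\]
It follows that $|\bar y(R_0)|\le CL^{3/2}\lambda^{1/3}$. Together with \eqref{eq:near} and Theorem \ref{thm:stokes}, this proves \eqref{eq:rate}.
\end{proof}

\end{document}
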